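\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\indic}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\Card}{\mathrm{Card}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{The allelic partition of a coalescent point process\\
as the range of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a coalescent point process, individuals stand in a row and neighbours have
i.i.d.\ coalescence times. Let neutral mutations fall on this genealogy at constant
rate. Lambert proved strong laws of large numbers, with explicit limits, for the number
$A_n$ of haplotypes among the first $n$ individuals and for the number $A_n(k)$ of
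those with exactly $k$ carriers.

We give a short proof of this theorem. Read from left to right, the haplotypes form a
Markov chain, and $A_n(k)$ is the number of states that it visits exactly $k$ times.
Lambert's limit is then an average of the expression $\gamma^2(1-\gamma)^{k-1}$, familiar
from transient random walks, and the escape probability $\gamma$ is found by summing a
geometric series. The law of the coalescence times is arbitrary.
\end{abstract}
\medskip
\textit{Running head.} The allelic partition as the range of a Markov chain.

\section{Introduction}

\subsection{The coalescent point process}

Let $H$ be a random variable with values in $(0,\infty]$, let the \emph{branch lengths}
$H_1,H_2,\ldots$ be independent copies of $H$, and put $H_0:=\infty$. The
\emph{coalescent point process} is the genealogy on $\{0,1,2,\ldots\}$ in which
individuals $i\le j$ have coalescence time
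$$
C_{i,j}:=\max\{H_{i+1},\ldots,H_j\},\qquad C_{i,i}:=0 .
$$
We describe the law of $H$ by the function
$$
W(x):=\frac{1}{\PP(H>x)}\in[1,\infty]\qquad x\ge 0,
$$
with the conventions $1/0=\infty$, $1/\infty=0$ and $0^0=1$. Nothing is assumed about
this law. It may have atoms, bounded support or infinite mean, and it may charge $\infty$.

Such genealogies were found in critical birth--death processes by Popovic \cite{Po} and
in general splitting trees by Lambert \cite{L10}. Their allelic partition was first
studied in \cite{L09}, whose main result is the subject of this note. Later works give
the mean frequency spectrum at a fixed time \cite{CL}, its higher moments \cite{CH}, and
an analogue for trees with a continuum of leaves \cite{DL}. The papers \cite{CL,CH} also
prove almost sure convergence in another regime, that of a supercritical splitting tree
observed at large times.

\subsection{Mutation scheme}

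Fix $\theta>0$. Let $\cP_0,\cP_1,\ldots$ be Poisson processes with rate $\theta$ on
$(0,\infty)$, seen as random sets, independent of one another and of the branch lengths.
A point $\ell\in\cP_i$ is a \emph{mutation} of age $\ell$, and it is \emph{carried} by
the individuals $j\ge i$ such that
$$
C_{i,j}\le \ell<H_i .
$$
(Equality on the left has probability zero.) The \emph{haplotype} of an individual is
the set of mutations she carries. Among individuals $0,\ldots,n-1$, we write $A_n$ for
the number of distinct haplotypes and $A_n(k)$ for the number of haplotypes with exactly
$k$ carriers.

Finally, let $K$ be the first individual $j\ge1$ all of whose mutations are also carried
by individual $0$. We set $H^\theta:=C_{0,K}$, and $H^\theta:=\infty$ if there is no such
individual.

\begin{rem}
This is the definition of $H^\theta$ used in \cite{CL}. The 2008 preprint of \cite{L09}
introduces $H^\theta$ as $H_K$, but the law computed there is that of $C_{0,K}$.
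\end{rem}

\subsection{Statement, outline, example}

Define
\begin{equation}
\label{eqn : Wtheta}
W_\theta(x):=e^{-\theta x}\,W(x)+\int_0^x dy\,\theta\,e^{-\theta y}\,W(y)\qquad x\ge0 .
\end{equation}
When $W$ is differentiable, integration by parts gives the form found in \cite{L09},
namely $W_\theta(x)=1+\int_0^x W'(u)e^{-\theta u}\,du$. Lambert's theorem
\cite[Proposition 3.1 and Theorem 3.2]{L09} says that $\PP(H^\theta>x)=1/W_\theta(x)$
and that, almost surely,
\begin{equation}
\label{eqn : intro}
\frac{A_n(k)}{n}\longrightarrow
\int_0^\infty dx\,\theta\,e^{-\theta x}\,\frac{1}{W_\theta(x)^2}
\left(1-\frac{1}{W_\theta(x)}\right)^{k-1},
\qquad
\frac{A_n}{n}\longrightarrow\EE\left(1-e^{-\theta H^\theta}\right).
\end{equation}

The proof in \cite{L09} has three parts: an integral equation for the law of $H^\theta$,
a key lemma which sums the laws of the family sizes over the successive mutations of a
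branch, and a passage to the limit by truncation and Fatou's lemma. Champagnat and
Lambert \cite{CL} replaced the first part by a renewal argument. For the second,
\cite{CL} and \cite{CH} give more direct ways of computing mean spectra, in the latter
case by an extension of Campbell's formula.

Our proof has no counterpart of the key lemma, because it never sums over mutations and
never needs the law of the family founded by a mutation. In Section \ref{sec : chain} we
observe that the successive haplotypes form a Markov chain, whose non-constant part is
stationary and ergodic. In Section \ref{sec : A} we count the states that it visits. The
number of visits to the initial state is geometric, as for any Markov chain, so only its
mean has to be computed. This mean is $W_\theta(x)$, where $x$ is the age of the most
recent mutation in that state, and \eqref{eqn : intro} follows.

The tools are borrowed. The computation of the mean is the one in the renewal argument of
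\cite[Theorem 3.1]{CL}, read as the computation of a Green function. Counting states at
their last visit and applying the ergodic theorem is the argument of Kesten, Spitzer and
Whitman for the range of a random walk \cite[Section 4]{Sp}. For a transient walk with
escape probability $\gamma$, the limit $\gamma^2(1-\gamma)^{k-1}$ for points visited $k$
times is due to Erd\H os and Taylor \cite{ET} and to Pitt \cite{Pi}. Stationarity is
obtained by the usual backward iteration (see \cite{DF}). A different Markov chain indexed
by the leaves, with no mutations, appears in \cite{LP}. What seems to be new is the chain
of haplotypes, and the remark that \eqref{eqn : intro} is the Erd\H os--Taylor law for it.

Apart from basic properties of Poisson processes and the strong Markov property, we use
two textbook facts \cite[Chapter 6]{Du}. First, if $(\xi_i;i\in\mathbb{Z})$ is i.i.d.\ and
$g$ is measurable, then $X_j:=g(\xi_j,\xi_{j-1},\ldots)$ is a stationary ergodic sequence.
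Second, by Birkhoff's theorem, if $(X_j;j\ge0)$ is stationary and ergodic and $f$ is bounded
and measurable, then $n^{-1}\sum_{i<n}f(X_i,X_{i+1},\ldots)$ converges a.s.\ to
$\EE f(X_0,X_1,\ldots)$.

\paragraph{Critical birth--death process.}
For $W(x)=1+x$ we have $W_\theta'(x)=e^{-\theta x}$. The substitution $v=1-1/W_\theta(x)$
turns the first limit in \eqref{eqn : intro} into
$\theta\int_0^{1/(1+\theta)}v^{k-1}dv=\theta\,k^{-1}(1+\theta)^{-k}$, the logarithmic
series obtained in \cite{L09}.

\section{The chain of haplotypes}
\label{sec : chain}

\subsection{Markov property}

The sets $\cP_i$ are a.s.\ disjoint, so we may identify a mutation with its age. The
haplotype of individual $j$ is then the locally finite set
$$
M_j:=\bigcup_{0\le i\le j}\cP_i\cap[C_{i,j},H_i).
$$
In particular $M_0=\cP_0$. Since $C_{i,j}=\max(C_{i,j-1},H_j)$ for $i<j$, we have
\begin{equation}
\label{eqn : recursion}
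M_j=\big(\cP_j\cap[0,H_j)\big)\cup\big(M_{j-1}\cap[H_j,\infty)\big)\qquad j\ge1 .
\end{equation}
In words, each step redraws the mutations younger than $H_j$ and keeps the others. The
pairs $(H_j,\cP_j)$, $j\ge1$, are i.i.d.\ and independent of $M_0$, so $(M_j;j\ge0)$ is a
Markov chain. We write $\PP_m$ for the probability under which $M_0=\cP_0$ is replaced by
a fixed locally finite set $m\subset(0,\infty)$.

For $a\le j$, let
$$
\Pi_{a,j}:=\bigcup_{a<i\le j}\cP_i\cap[C_{i,j},H_i)
$$
be the set of mutations that $j$ gets from branches $a+1,\ldots,j$. The intervals
$[C_{i,j},H_i)=[C_{i,j},C_{i-1,j})$, $a<i\le j$, some of them empty, partition
$[0,C_{a,j})$. Hence
\begin{equation}
\label{eqn : Poisson}
\mbox{given the branch lengths, $\Pi_{a,j}$ is Poisson with rate $\theta$ on $[0,C_{a,j})$.}
\end{equation}

\subsection{Stationarity}

Let $h\in(0,\infty]$ be the essential supremum of $H$. The truncation at $h$ in the next
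lemma has no effect when $H$ is unbounded.

\begin{lem}
\label{lem : ergodic}
The set $M_j\cap[h,\infty)$ a.s.\ does not depend on $j$, and the sequence
$(M_j\cap[0,h);j\ge0)$ is stationary and ergodic.
\end{lem}

\paragraph{Proof.}
Since $H_j\le h$ for $j\ge1$, the recursion \eqref{eqn : recursion} leaves $[h,\infty)$
untouched, and it is also satisfied by $M_j\cap[0,h)$.

For this proof only, drop the convention $H_0=\infty$, extend $(H_i,\cP_i)_{i\ge1}$ to an
i.i.d.\ sequence indexed by $\mathbb{Z}$, and put
$$
M_j^*:=\bigcup_{-\infty<i\le j}\cP_i\cap[C_{i,j},H_i).
$$
This is a fixed function of $(H_{j-i},\cP_{j-i})_{i\ge0}$, so $(M^*_j)$ is stationary and
ergodic. It satisfies \eqref{eqn : recursion}, and $M_0^*$ is independent of
$(H_j,\cP_j)_{j\ge1}$. As $a\to-\infty$, we have $\Pi_{a,0}\uparrow M_0^*$ and
$C_{a,0}\uparrow h$ a.s., so by \eqref{eqn : Poisson} the set $M_0^*$ is Poisson with rate
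$\theta$ on $[0,h)$. Therefore $(M_j^*;j\ge0)$ and $(M_j\cap[0,h);j\ge0)$ have the same
law.\hfill$\Box$

\section{Number of distinct haplotypes}
\label{sec : A}

\subsection{Returns to the initial haplotype}

Let $V:=\Card\{j\ge0:M_j=M_0\}$ be the number of visits of the chain to its initial state.

\begin{prop}
\label{prop : returns}
Let $x>0$ and let $m$ be a locally finite set with $\min m=x$. Then
$$
\PP_m(V>k)=\left(1-\frac{1}{W_\theta(x)}\right)^k\quad\mbox{for all }k\ge0,
\qquad\mbox{and}\qquad
\PP(H^\theta>x)=\frac{1}{W_\theta(x)} .
$$
\end{prop}

\paragraph{Proof.}
Under $\PP_m$ we have $M_j=\Pi_{0,j}\cup(m\cap[C_{0,j},\infty))$, so $M_j=m$ if and only if
$\Pi_{0,j}=m\cap[0,C_{0,j})$. The Poisson processes a.s.\ miss the countable set $m$, so
these two sets are equal only when both are empty. That is, a.s.,
\begin{equation}
\label{eqn : return}
M_j=m\quad\Longleftrightarrow\quad \Pi_{0,j}=\emptyset\ \mbox{ and }\ C_{0,j}\le x .
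\end{equation}
Let $\ee$ be an independent exponential variable with parameter $\theta$. By
\eqref{eqn : Poisson},
$$
\PP_m(M_j=m)=\EE\left(e^{-\theta C_{0,j}}\indic{C_{0,j}\le x}\right)
=\PP(C_{0,j}\le x\wedge\ee)
=\EE\left(\left(1-\frac{1}{W(x\wedge\ee)}\right)^j\right).
$$
Summing over $j\ge0$ gives $\EE_m(V)=\EE(W(x\wedge\ee))=W_\theta(x)$, finite or not.

Put $\gamma:=\PP_m(V=1)$. The strong Markov property at the successive returns to $m$ gives
$\PP_m(V>k)=(1-\gamma)^k$. Hence $1/\gamma=\EE_m(V)=W_\theta(x)$, which is the first claim.

For the second, $K$ is the first $j\ge1$ with $\Pi_{0,j}=\emptyset$, so the law of
$H^\theta$ is the same under $\PP$ and $\PP_m$. Since $C_{0,j}$ is nondecreasing in $j$,
\eqref{eqn : return} shows that the chain returns to $m$ if and only if $H^\theta\le x$.
Thus $\PP(H^\theta>x)=\gamma$.\hfill$\Box$

\subsection{Main result}

\subsubsection{Statement}

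\begin{thm}[Lambert \cite{L09}]
\label{thm : main}
Whatever the law of $H$ on $(0,\infty]$, we have almost surely, for every $k\ge1$,
$$
\lim_{n\to\infty}\frac{A_n(k)}{n}
=\int_0^\infty dx\,\theta\,e^{-\theta x}\,\frac{1}{W_\theta(x)^2}
\left(1-\frac{1}{W_\theta(x)}\right)^{k-1},
$$
and
$$
\lim_{n\to\infty}\frac{A_n}{n}
=\int_0^\infty dx\,\theta\,e^{-\theta x}\,\frac{1}{W_\theta(x)}
=\EE\left(1-e^{-\theta H^\theta}\right).
$$
\end{thm}

\subsubsection{Proof of Theorem \ref{thm : main}}

For $i\ge0$ and $1\le r\le\infty$, set
$$
V_i(r):=\Card\{j: i\le j<i+r,\ M_j=M_i\},
$$
so that $V_0(\infty)=V$. For $k\ge0$, let $B_n(k)$ be the number of $i\in\{0,\ldots,n-1\}$
with $V_i(n-i)\le k$. If a haplotype has $s$ carriers among $0,\ldots,n-1$, then $V_i(n-i)$
takes the values $s,s-1,\ldots,1$ along these carriers. Hence
$$
B_n(k)=\sum_{s\ge1}\min(s,k)\,A_n(s),
$$
and consequently
\begin{equation}
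\label{eqn : differences}
A_n=B_n(1),\qquad A_n(k)=2B_n(k)-B_n(k-1)-B_n(k+1)\quad k\ge1 .
\end{equation}

Fix a finite $r$. We always have $V_i(n-i)\le V_i(\infty)$, and $V_i(n-i)\ge V_i(r)$ as
soon as $i\le n-r$. Therefore
$$
\sum_{i=0}^{n-1}\indic{V_i(\infty)\le k}\ \le\ B_n(k)\ \le\
r+\sum_{i=0}^{n-1}\indic{V_i(r)\le k}.
$$
By Lemma \ref{lem : ergodic}, two haplotypes are equal if and only if they agree on
$[0,h)$, and Birkhoff's theorem applies to both sums. Thus, a.s.,
$$
\PP(V\le k)\le\liminf_{n\to\infty}\frac{B_n(k)}{n}
\le\limsup_{n\to\infty}\frac{B_n(k)}{n}\le\PP(V_0(r)\le k).
$$
The right-hand side decreases to $\PP(V\le k)$ as $r\to\infty$.

Now $T:=\min M_0$ is exponential with parameter $\theta$. Put $\Gamma:=1/W_\theta(T)$.
Conditioning on $M_0$ and using Proposition \ref{prop : returns}, we obtain
$$
\lim_{n\to\infty}\frac{B_n(k)}{n}=\PP(V\le k)=1-\EE\left((1-\Gamma)^k\right)
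\qquad\mbox{a.s.}
$$
By \eqref{eqn : differences}, $A_n/n$ converges a.s.\ to $\EE(\Gamma)$, and $A_n(k)/n$
converges a.s.\ to
$$
\EE\left((1-\Gamma)^{k-1}-2(1-\Gamma)^k+(1-\Gamma)^{k+1}\right)
=\EE\left(\Gamma^2(1-\Gamma)^{k-1}\right).
$$
These are the two integrals of the statement. Finally, by Proposition \ref{prop : returns}
and Fubini's theorem,
$$
\EE(\Gamma)=\int_0^\infty dx\,\theta\,e^{-\theta x}\,\PP(H^\theta>x)
=\EE\left(1-e^{-\theta H^\theta}\right).\eqno\Box
$$

\begin{rem}
The limits $a_k$ of $A_n(k)/n$ satisfy
$\sum_k k\,a_k=\PP(\Gamma>0)=1-e^{-\theta h}$. The Fatou argument of \cite{L09} needs this
sum to equal $1$, that is, $H$ to be unbounded. The proof above also covers bounded branch
lengths, such as those of a population founded at a known time.
\end{rem}

\end{document}
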